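\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the Integral Lefschetz Theorem for Fano Schemes of Linear Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X \subset \mathbb{P}^n$ be cut out by arbitrary forms of prescribed degrees. Diamond (2025), strengthening a theorem of Debarre and Manivel (Math.\ Ann.\ '98), showed that the Fano scheme of $r$-planes in $X$ has the same integral cohomology as the ambient Grassmannian in an explicit range of degrees. We give a short, elementary proof of his theorem. We replace subspaces by tuples of vectors, and impose linear independence on these one vector at a time. The argument needs only the long exact sequence of a closed subset, Poincar\'e duality, and the Andreotti--Frankel theorem for smooth affine varieties.
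\end{abstract}

\section{Introduction}

Debarre and Manivel \cite[Thm.~3.4]{DM} established a Lefschetz theorem for the Fano scheme $F_r(X)$ of $r$-planes in a subscheme $X \subset \mathbb{P}^n$. Provided that $F_r(X)$ is smooth of the expected dimension, they show that its rational cohomology agrees with that of the Grassmannian $G(r+1,n+1)$ below an explicit degree $\delta_-$. Their tools are the Koszul complex and Bott's theorem. Prompted by a question of Benoist and Voisin, Diamond \cite[Thm.~1.1]{Dia} obtained the same conclusion with integer coefficients, and with no hypothesis on $F_r(X)$.

In this note, we give a simpler proof of Diamond's theorem, in its full generality.

The only earlier proof that we know of is Diamond's, which builds on work of Tu \cite{Tu}. It passes from the complement of $F_r(X)$ to an open subset of a projective bundle over the Grassmannian, and maps this subset properly onto an affine variety. The fibers of this map jump in dimension. Diamond uses apolarity to stratify the target, bounds the dimensions of the strata and of the fibers, and then applies Tu's comparison lemma \cite[Lem.~3.6]{Tu}, which rests on the Leray spectral sequence.

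We need neither this map nor its analysis, and we use no spectral sequence and no nonconstant sheaf. Our starting point is that the tuples of vectors on whose span the equations of $X$ vanish form a closed subset of an \emph{affine space}, defined by a known number of polynomials. The classical Lefschetz argument applies to the complement of this subset. The obstacle is that a tuple may be linearly dependent. We therefore discard the dependent tuples in $r+1$ steps. At each step, the discarded locus is just the product of an affine space with a space of shorter tuples of the same kind, so the long exact sequence yields an induction (Propositions \ref{recursion} and \ref{final}).

The separate ingredients are familiar. Describing linear spaces on $X$ by equations in tuples of vectors is standard; see e.g.\ Brandes \cite{Bra}. Removing the locus where one vector lies in the span of its predecessors is a usual way to compute the cohomology of Stiefel varieties; see e.g.\ Williams \cite[\S~3]{Wil}. The numerical inequality with which we finish is Debarre and Manivel's (see Remark \ref{credit}). Our contribution is the induction that ties these together.

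\paragraph{Our result.}
Let $V$ be a complex vector space of dimension $n+1$, and let $0 \le r \le n$. Fix $s \geq 1$ and positive integers $d_1, \ldots, d_s$. Following \cite{DM}, put
\[
\delta \coloneqq (r+1)(n-r) - \sum_{i=1}^s \binom{d_i + r}{r}, \qquad \delta_- \coloneqq \min(\delta,\; n - 2r - s).
\]

\begin{theorem}[Diamond] \label{main}
Let $\mathbf{f} = (f_1, \ldots, f_s)$ be any forms on $V$ of degrees $d_1, \ldots, d_s$, and let $X \subset \mathbb{P}^n$ be the subscheme they define. Then restriction
\[
H^i(G(r+1,n+1); \Z) \to H^i(F_r(X); \Z)
\]
is bijective for $i < \delta_-$ and injective for $i = \delta_-$.
\end{theorem}

The scheme $F_r(X)$ may be singular, nonreduced, or of excess dimension.

\section{The Classical Approach} \label{classical}

This section collects the standard topology that we use. Varieties carry the classical topology, and may be reducible or empty. All coefficients are in $\Z$. For a variety $T$, we record the first degree in which its compactly supported cohomology is nonzero:
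\[
\nu(T) \coloneqq \inf \{\, i : H^i_c(T) \neq 0 \,\} \in \{0, 1, 2, \ldots, \infty\}.
\]

\begin{lemma} \label{rules}
Let $T$ be a variety.
\begin{enumerate}
\item[(a)] If $Z \subset T$ is a closed subvariety, then $\nu(T - Z) \geq \min\big(\nu(T),\, \nu(Z) + 1\big)$. If moreover $\nu(Z) < \nu(T)$, then $\nu(T - Z) = \nu(Z) + 1$.
\item[(b)] If $T$ is smooth of pure dimension $N$ and $E \to T$ is a topological complex vector bundle of rank $k$, then $\nu(E) = \nu(T) + 2k$.
\item[(c)] If $T$ is smooth and affine of pure dimension $N$, then $\nu(T) \geq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we use the long exact sequence \cite[Ch.~III]{Ive}
\begin{equation} \label{les}
\cdots \to H^{i-1}_c(T) \to H^{i-1}_c(Z) \to H^i_c(T - Z) \to H^i_c(T) \to H^i_c(Z) \to \cdots.
\end{equation}
The inequality is immediate. If $\nu(Z) < \nu(T)$ and $i = \nu(Z) + 1$, then the nonzero group $H^{i-1}_c(Z)$ injects into $H^i_c(T - Z)$, and the equality follows.

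For (b), Poincar\'e duality gives $H^{i+2k}_c(E) \cong H_{2N-i}(E) \cong H_{2N-i}(T) \cong H^i_c(T)$. For (c), the Andreotti--Frankel theorem \cite{AF} states that $H_j(T) = 0$ for $j > N$, and we again apply Poincar\'e duality.
\end{proof}

From now on, we write $G \coloneqq G(r+1,n+1)$, $F \coloneqq F_r(X)$ and $m \coloneqq r+1$. Thus $G - F$ is the set of $m$-dimensional subspaces of $V$ on which $\mathbf{f}$ does not vanish identically. We assume that $\delta_- \geq 0$, as the theorem is otherwise vacuous. As in \cite{Tu} and \cite{Dia}, the problem is really one about $G - F$.

\begin{lemma} \label{reduction}
Theorem \ref{main} follows from the inequality $\nu(G - F) > \delta_-$.
\end{lemma}
\begin{proof}
Since $G$ and $F$ are compact, \eqref{les} reads $H^i_c(G - F) \to H^i(G) \to H^i(F) \to H^{i+1}_c(G - F)$. Under the stated inequality, the first group vanishes for $i \leq \delta_-$, and the last for $i < \delta_-$.
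\end{proof}

The next lemma is the Lefschetz theorem in affine space. Its proof is a well-known device, found in the work of Jouanolou \cite{Jou} and Sommese \cite[Prop.~1.16]{Som}, and also used in \cite{Tu} and \cite{Dia}.

\begin{lemma} \label{affine}
Let $U \subset \C^N$ be the complement of the common zero locus of $e \geq 1$ polynomials $g_1, \ldots, g_e$. Then $\nu(U) > N - e$.
\end{lemma}
\begin{proof}
Consider
\[
T \coloneqq \Big\{ (x,y) \in \C^N \times \C^e : \textstyle\sum_j y_j g_j(x) = 1 \Big\}.
\]
At each point of $T$, some partial derivative $g_j(x)$ of the defining equation is nonzero. So $T$ is smooth and affine of pure dimension $N + e - 1$. It projects onto $U$, with the continuous section $y_j = \overline{g_j(x)} / \sum_k |g_k(x)|^2$. Subtracting this section identifies $T$ with the vector bundle $\{\sum_j y_j g_j(x) = 0\}$ over $U$, which has rank $e-1$. By Lemma \ref{rules}(b) and (c), $\nu(U) + 2(e-1) = \nu(T) \geq N + e - 1$.
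\end{proof}

\section{Main Result}

We now introduce spaces that lead from the setting of Lemma \ref{affine} to that of Lemma \ref{reduction}.

\begin{definition}
For $a, b \geq 0$, let $U_{a,b} \subset V^{a+b}$ be the Zariski-open set of tuples $(v_1, \ldots, v_{a+b})$ such that
\begin{itemize}
\item $v_1, \ldots, v_a$ are linearly independent, and
\item $\mathbf{f}$ does not vanish identically on the span $\langle v_1, \ldots, v_{a+b} \rangle$.
\end{itemize}
\end{definition}

At one extreme, $U_{m,0}$ is the bundle of frames over $G - F$, and passing to frames simply shifts $\nu$.

\begin{proposition} \label{frames}
If $\nu(G - F)$ is finite, then $\nu(U_{m,0}) = \nu(G - F) + m^2$.
\end{proposition}
\begin{proof}
For $0 \leq a \leq m$, let $P_a$ be the smooth variety of tuples $(\Lambda, v_1, \ldots, v_a)$, where $\Lambda \in G - F$ and $v_1, \ldots, v_a \in \Lambda$ are linearly independent. Then $P_0 = G - F$ and $P_m \cong U_{m,0}$.

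For $a < m$, we have $P_{a+1} = E - E'$, where $E \to P_a$ is the vector bundle with fiber $\Lambda$, and $E'$ is its subbundle with fiber $\langle v_1, \ldots, v_a \rangle$. If $\nu(P_a)$ is finite, then Lemma \ref{rules}(b) gives
\[
\nu(E') = \nu(P_a) + 2a < \nu(P_a) + 2m = \nu(E),
\]
so that $\nu(P_{a+1}) = \nu(P_a) + 2a + 1$ by Lemma \ref{rules}(a). Finally, $1 + 3 + \cdots + (2m-1) = m^2$.
\end{proof}

At the other extreme, $U_{0,b}$ carries no independence condition, and Lemma \ref{affine} applies to it. The following observation lets us move between the two extremes, and is the key to the proof.

\begin{proposition} \label{recursion}
For all $a, b \geq 0$, we have $U_{a,b+1} - U_{a+1,b} \cong U_{a,b} \times \C^a$. Consequently,
\[
\nu(U_{a+1,b}) \geq \min\big( \nu(U_{a,b+1}),\; \nu(U_{a,b}) + 2a + 1 \big).
\]
\end{proposition}
\begin{proof}
A tuple in $U_{a,b+1}$ lies outside the open subset $U_{a+1,b}$ exactly when $v_{a+1} = t_1 v_1 + \cdots + t_a v_a$ for some $t \in \C^a$. This $t$ is unique, and it is a regular function of the tuple by Cramer's rule. Deleting $v_{a+1}$ from such a tuple does not change its span, and so leaves a point of $U_{a,b}$. Conversely, any $t \in \C^a$ and any point of $U_{a,b}$ arise in this way, as one sees by inserting the vector $t_1 v_1 + \cdots + t_a v_a$. This gives the isomorphism, and the inequality follows from Lemma \ref{rules}(a) and (b).
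\end{proof}

It remains to solve this recursion. The case $(a,b) = (m,0)$ of the next proposition says that $\nu(U_{m,0}) > \delta_- + m^2$. By Proposition \ref{frames}, it implies that $\nu(G - F) > \delta_-$. By Lemma \ref{reduction}, it therefore proves Theorem \ref{main}.

\begin{proposition} \label{final}
For all $a, b \geq 0$ with $a + b \leq m$,
\[
\nu(U_{a,b}) > \lambda(a,b) \coloneqq \delta_- + a^2 + b(2m - b).
\]
\end{proposition}
\begin{proof}
We use induction on $a$. If $a + 1 + b \leq m$, then
\begin{align*}
\lambda(a,b+1) &= \lambda(a+1,b) + 2(m - a - 1 - b) \geq \lambda(a+1,b), \\
\lambda(a,b) + 2a + 1 &= \lambda(a+1,b).
\end{align*}
So Proposition \ref{recursion} carries the claim from $a$ to $a+1$, and we need only treat $a = 0$.

The set $U_{0,0}$ is empty, because $\mathbf{f}(0) = 0$; thus $\nu(U_{0,0}) = \infty$. Let $1 \leq b \leq m$. A tuple lies outside $U_{0,b}$ exactly when each $f_i(t_1 v_1 + \cdots + t_b v_b)$ is zero as a form in $t_1, \ldots, t_b$. These $s$ forms have
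\[
e(b) \coloneqq \sum_{i=1}^s \binom{d_i + b - 1}{d_i}
\]
coefficients in all, each of which is a polynomial on $V^b \cong \C^{b(n+1)}$. By Lemma \ref{affine}, $\nu(U_{0,b}) > b(n+1) - e(b)$. It therefore suffices to show that
\begin{equation} \label{numerical}
b(n+1) - e(b) \geq \delta_- + b(2m - b) \qquad \text{for } 1 \leq b \leq m.
\end{equation}
The left side minus the right side is $b \cdot q(b)$, where
\[
q(t) \coloneqq n + 1 - 2m + t - \frac{\delta_-}{t} - \sum_{i=1}^s \frac{(t+1)(t+2) \cdots (t + d_i - 1)}{d_i!},
\]
and an empty product is $1$. The function $q$ is concave for $t > 0$, since $\delta_- \geq 0$ and the sum is a polynomial with nonnegative coefficients. Moreover,
\[
q(1) = (n - 2r - s) - \delta_- \geq 0 \qquad \text{and} \qquad m \cdot q(m) = \delta - \delta_- \geq 0.
\]
Hence $q \geq 0$ on the whole interval $[1,m]$, which proves \eqref{numerical}.
\end{proof}

\begin{example}
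Benoist and Voisin's question concerns lines on a hypersurface of degree $n$ in $\mathbb{P}^n$, where $\delta_- = n - 3$. Here Lemma \ref{affine} gives $\nu(U_{0,1}) \geq n+1$ and $\nu(U_{0,2}) \geq n+2$. Since $U_{1,0} = U_{0,1}$, two applications of Proposition \ref{recursion} give $\nu(U_{1,1}) \geq n+2$ and then $\nu(U_{2,0}) \geq n+2$. Proposition \ref{frames} now yields $\nu(G - F) \geq n - 2$, as required.
\end{example}

\begin{remark} \label{credit}
Inequality \eqref{numerical}, and the idea of reducing it to its endpoints by concavity, are due to Debarre and Manivel \cite[(2.9)]{DM}. The same inequality concludes Diamond's proof \cite[Prop.~3.9]{Dia}. Both sources must treat a single quadric separately. Dividing by $b$ before appealing to concavity makes that distinction unnecessary.
\end{remark}

\end{document}
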